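\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Simpl}{Simpl}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

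\begin{document}
\title{The Oja median in high dimension:\\ polynomial-time computation and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Oja median of $n$ points in $\R^d$ minimizes a sum of $\binom nd$ simplex volumes. We study it when $d$ is large. For every data set, a randomized affine-equivariant algorithm minimizes this sum up to a factor $1+\eps$, in one pass and with $O(nd^2)+\poly(d,1/\eps,\log n)$ operations. The same cost is achieved for all simplex medians. Exact computation is shown to be \#P-hard. For Gaussian scale mixtures, we then prove a Bahadur representation as $d$ and $n$ grow together, both for the Oja median and for the output of the algorithm. They are asymptotically normal and have the optimal rate $\sqrt{d/n}$. For Gaussian data, they are asymptotically equivalent to the sample mean whenever $d\to\infty$ and $d/n\to0$. By contrast, for non-Gaussian mixtures, the sliding-window estimator loses a factor exponential in $d$ in asymptotic variance.
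\end{abstract}

\section{Introduction}

Affine equivariance is a natural requirement for an estimator of multivariate location, since it makes the result independent of the coordinates in which the data are recorded. \citet{Oja83} obtained a median with this property by minimizing the total volume of the simplices formed by a candidate location and $d$ observations in $\R^d$. Using $\ell$ observations instead of $d$ gives functionals studied by \citet{DP22}, which include the spatial median for $\ell=1$. Following \citet{GS26}, we call them simplex medians.

The main obstacle to the use of the Oja median is its cost; see \citet{Fischer20}. In the plane, it can be computed in time $O(n\log^3n)$ \citep{Aloupis03}. In general, the exact algorithms of \citet{ROO03} and \citet{MP15} work with the $\binom nd$ hyperplanes spanned by the data. Cheaper methods use only some of the tuples. \citet{DP22} draw them uniformly, and \citet{GS26} use consecutive observations in a sliding-window stochastic gradient algorithm with total cost $O(nd^2)$. To our knowledge, no method has been shown to reach a prescribed accuracy at a cost polynomial in $d$.

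The statistical theory has a similar limitation. Asymptotic normality is known in fixed dimension, for the sample median \citep{ON85,ACG94,Shen08} and for the sliding-window estimator \citep{GS26}. Expansions in growing dimension are available for the spatial median \citep{Zou14,LiXu22}, but we know of no such result, or even a rate, for the Oja median. The two questions are related: we show that for Student data with three degrees of freedom, the asymptotic variance of the sliding-window estimator is at least $(\pi/2)^{d-1}$ times that of the sample Oja median.

We first show that every simplex median can be approximated in polynomial time, for arbitrary data, in one pass and with the same leading cost $O(nd^2)$. A point enters our window with probability proportional to its distance from the affine span of the window. After a suitable normalization, each window then gives an unbiased estimate of a fixed multiple of the objective function, and this estimate never exceeds $2(\ell+1)$ times its mean. Approximation cannot be avoided, since we prove that locating an exact Oja median is \#P-hard.

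This part builds on known tools. Sampling by volume goes back to \citet{DRVW06} and \citet{DV07}, and the mixing time of our chain follows from \citet{ALOV} and \citet{ALOVV}. Determinantal exchange inequalities related to ours appear in the latter paper and in \citet{Dan19}. Since the Oja objective is the volume of a zonotope, an offline polynomial scheme could also be assembled from the volume algorithm of \citet{DFK91} and convex optimization. Our hardness proof starts from the hardness of zonotope volume \citep{DGH98}. For the different notion of simplicial depth, \#P-hardness was proved by \citet{ASS15}.

We then prove that the Oja median, and our approximation of it, have an explicit first-order expansion when $d$ and $n$ grow together. For Gaussian data, the only restriction on their relative size is $d/n\to0$, which is necessary for consistency. The classical proofs do not extend to this regime. The objective function is a piecewise linear $U$-statistic of order $d$, the sample contains only $n/d$ disjoint tuples, and pointwise convergence of convex functions no longer implies uniform convergence. Instead, we reveal the vertices of a volume-weighted simplex one at a time. A single event, which does not depend on a direction, ensures that every direction is contracted at the expected speed along this process. This reduces the curvature of the objective function to a problem of fixed dimension.

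Section~\ref{sec:frame} introduces the objective functions and the assumptions. Section~\ref{sec:results} describes the algorithm and states the results. All proofs are in the appendices.

\section{Framework}\label{sec:frame}

\noindent\emph{Notation.}\enspace
The Euclidean and operator norms are $\norm\cdot$ and $\norm\cdot_\op$. The symbols $\Simpl$, $\aff$ and $m_\ell$ stand for convex hull, affine span and $\ell$-dimensional volume. We write $\chi_k$ for the norm of a standard Gaussian vector in $\R^k$, and we set $\kappa_k\coloneqq\E\chi_k$ and $c_k\coloneqq\kappa_1\cdots\kappa_k$. For a random vector, $o_\Prob$ refers to its Euclidean norm. The constant $C$ may change from line to line and never depends on $n$ or $d$.

\subsection{Simplex medians and their approximations}

Let $1\le\ell\le d$. For a finite measure $Q$ on $\R^d$ with finite first moment, set
\[
 g(x_1,\ldots,x_\ell;u)\coloneqq m_\ell\bigl(\Simpl(x_1,\ldots,x_\ell,u)\bigr),
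 \qquad
 G_Q(u)\coloneqq\int g(\mathbf x;u)\,Q^{\otimes\ell}(d\mathbf x).
\]
The function $G_Q$ is convex. The population objective function of a law $P$ is $G\coloneqq G_P$. For observations $X_1,\ldots,X_n$, with $n>\ell$, the empirical objective function is
\[
 \widehat G_n(u)\coloneqq\binom n\ell^{-1}\sum_{i_1<\cdots<i_\ell}g(X_{i_1},\ldots,X_{i_\ell};u).
\]
It is proportional to $G_Q$ for $Q=\sum_i\delta_{X_i}$, because a repeated vertex gives zero volume. For $\ell=d$, its minimizers are the Oja medians of the sample. We call $u$ an \emph{$\eps$-minimizer} of a nonnegative function $f$ if $f(u)\le(1+\eps)\inf f$. For the Oja objective, this notion is affine-invariant.

\subsection{Assumptions on the distribution}

The computational results need no assumption. For the statistical results, the observations are independent with common law $P$. A first bound uses only a comparison of moments.

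\begin{assumption}\label{ass:moment}
The law $P$ has finite second moments, and $\E[\psi(X_1)^2]\le C_P^2(\E|\psi(X_1)|)^2$ for every affine function $\psi$.
\end{assumption}

The sharp results concern Gaussian scale mixtures. These are the elliptical families obtained as marginals of a single model in all dimensions.

\begin{assumption}\label{ass:mixture}
We have $X_i=\mu^*+s_iAZ_i$, where $A$ is invertible, the $Z_i$ are standard Gaussian vectors, the $s_i>0$ have a common law, and all these variables are independent. The law of $s_1$ does not depend on $n$ or $d$, and $\E[s_1^2+s_1^{-2}]<\infty$.
\end{assumption}

No condition is placed on $\mu^*$ or on the condition number of $A$. We set
\[
 \beta\coloneqq\E[s_1^{-1}],\qquad\sigma_1\coloneqq\E[s_1],\qquad\sigma_2\coloneqq\E[s_1^2].
\]

\begin{assumption}\label{ass:growth}
As $n\to\infty$, the dimension $d=d_n$ tends to infinity and $\frac dn\max_{i\le n}s_i\to0$ in probability.
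\end{assumption}

If $s_1$ is bounded, as for Gaussian and contaminated Gaussian laws, the second condition is just $d/n\to0$. For a Student law with $\nu>2$ degrees of freedom, it is $d=o(n^{1-1/\nu})$.

\section{Volume-weighted estimators and main results}\label{sec:results}

\subsection{The volume-weighted window}

Let $Q=\sum_{i=1}^N\omega_i\delta_{x_i}$, with $\omega_i>0$. If $Q$ is carried by an affine subspace of dimension $\ell-1$, then $G_Q$ vanishes at every atom and there is nothing to compute. Suppose that this is not the case. For a set $S$ of $\ell+1$ indices, put
\[
 \omega_S\coloneqq\prod_{i\in S}\omega_i,\qquad
 v(S)\coloneqq\ell!\,m_\ell(\Simpl(x_i:i\in S)),\qquad
 W\coloneqq\sum_{|S|=\ell+1}\omega_Sv(S).
\]
Draw $S$ with probability $\omega_Sv(S)/W$ and delete a uniformly chosen element. We call the resulting set $T$ a \emph{volume-weighted window}. With $L_T\coloneqq\aff(x_i:i\in T)$, define
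\[
 \phi_T(u)\coloneqq\frac{\dist(u,L_T)}{\sum_{i=1}^N\omega_i\dist(x_i,L_T)}.
\]

\begin{proposition}\label{prop:window}
For every $u\in\R^d$,
\[
 \E[\phi_T(u)]=\frac{G_Q(u)}{(\ell+1)W},
 \qquad\text{and}\qquad
 \phi_T(u)\le2(\ell+1)\,\E[\phi_T(u)]\quad\text{a.s.}
\]
\end{proposition}

The factor $W$ does not depend on $u$, so it need not be computed. Given $0<\eps,\delta<1$, our estimator $\widetilde\mu_n$ is obtained in three steps.
\begin{enumerate}
\item \emph{Compression.} Read the data once and replace them by a weighted subsample $Q$ of size $\poly(d,1/\eps,\log(n/\delta))$.
\item \emph{Windows.} Start from the first $\ell+1$ affinely independent atoms of $Q$. In one transition, delete a uniformly chosen point, leaving a set $T$, and insert $x_i$ with probability proportional to $\omega_i\dist(x_i,L_T)$. Make $\lceil C\ell\log(\ell M/\delta)\rceil$ transitions, and then delete one more uniformly chosen point. Repeat this independently to obtain windows $T_1,\ldots,T_M$, where
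\[
 M\coloneqq\bigl\lceil C\ell\eps^{-2}\bigl(d\log(2/\eps)+\log(2/\delta)\bigr)\bigr\rceil.
\]
\item \emph{Minimization.} Minimize $f\coloneqq M^{-1}\sum_{j}\phi_{T_j}$ by a preconditioned subgradient recursion.
\end{enumerate}
Steps 1 and 3 are specified in Appendix~\ref{app:algo}. For $\ell=d$, Step~3 is a least absolute deviations regression with $M$ terms.

\subsection{Computational cost}

We count arithmetic operations, comparisons, square roots and uniform random draws at unit cost. The sample size is known in advance.

\begin{theorem}\label{th:algo}
For every $1\le\ell\le d$ and every data set, $\widetilde\mu_n$ is an $\eps$-minimizer of $\widehat G_n$ with probability at least $1-\delta$. It is computed in a single pass, with
\[
 O(nd^2)+\poly\bigl(d,1/\eps,\log(n/\delta)\bigr)
\]
operations and with memory $\poly(d,1/\eps,\log(n/\delta))$. For $\ell=d$, it is affine-equivariant for every value of the random draws.
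\end{theorem}

For $\ell=d$ and rational data, one may omit Step~1 and solve Step~3 as a linear program. The transition probabilities are then rational, so the method also runs in polynomial time on a Turing machine. The next theorem shows that neither an exact solution nor a cost polynomial in $\log(1/\eps)$ can be expected.

\begin{theorem}\label{th:hard}
Let $\ell=d$, where $d$ is part of the input and the data are rational. Each of the following problems is \#P-hard under polynomial-time Turing reductions.
\begin{enumerate}[label=(\roman*)]
\item Given data whose last coordinates all lie in $\{0,1\}$, find a number within $1/3$ of the last coordinate of some Oja median.
\item Given data and an integer $r$ in unary, find a $2^{-r}$-minimizer of $\widehat G_n$.
\end{enumerate}
\end{theorem}

\subsection{Convergence, rates and limit distributions}

Under a weak condition, polynomially many observations suffice for every simplex median.

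\begin{proposition}\label{prop:general}
Let $0<\eps,\delta<1$. Under Assumption~\ref{ass:moment}, if $n\ge C\,C_P^2\,d\ell^2(\eps\delta)^{-2}$ for a sufficiently large absolute constant $C$, then with probability at least $1-\delta$ every $\eps$-minimizer of $\widehat G_n$ is a $3\eps$-minimizer of $G$.
\end{proposition}

Our main statistical result gives the exact first-order behaviour of the Oja median.

\begin{theorem}\label{th:main}
Let $\ell=d$, and suppose that Assumptions~\ref{ass:mixture} and~\ref{ass:growth} hold. Let $\eps_n=o(d/n)$, and let $\widehat\mu_n$ be an $\eps_n$-minimizer of $\widehat G_n$ with probability tending to one. Then
\begin{equation}\label{eq:bahadur}
 A^{-1}(\widehat\mu_n-\mu^*)=\frac1{n\beta}\sum_{i=1}^nZ_i+o_\Prob\bigl(\sqrt{d/n}\bigr).
\end{equation}
In particular, $\frac nd\norm{A^{-1}(\widehat\mu_n-\mu^*)}^2\to\beta^{-2}$ in probability. If $\widehat\mu_n$ is affine-equivariant, possibly using independent random draws, then for all deterministic nonzero $a_n\in\R^d$,
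\begin{equation}\label{eq:clt}
 \frac{\sqrt n\,a_n^\top(\widehat\mu_n-\mu^*)}{\norm{A^\top a_n}}
 \xrightarrow[n\to\infty]{\mathcal L}\mathcal N(0,\beta^{-2}).
\end{equation}
\end{theorem}

The expansion holds for every choice of exact Oja median, and \eqref{eq:clt} holds for the barycentre of the set of medians. Both hold for $\widetilde\mu_n$ with $\eps=\delta=1/n$. Thus an estimator computable in time polynomial in $n$ differs from the exact Oja median by a negligible fraction of its statistical error.

For Gaussian data, the leading term of \eqref{eq:bahadur} is the standardized error of the sample mean, so both estimators are efficient. In general the rate is optimal: even when $A$ and all the $s_i$ are known, the minimax quadratic risk for $A^{-1}\mu^*$ is $d/\sum_is_i^{-2}$, which has order $d/n$. For the sample mean, the constant $\beta^{-2}$ is replaced by $\sigma_2$, which is strictly larger unless $s_1$ is constant.

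\subsection{Comparison with sliding-window and disjoint-block estimators}

Fix $d=\ell\ge2$. Let $H$ be the Hessian of $G$ at $\mu^*$, put $Y_j\coloneqq\nabla_ug(X_{1+j},\ldots,X_{d+j};\mu^*)$, and set
\[
 \Gamma_j\coloneqq\E[Y_0Y_j^\top],\qquad
 \Sigma\coloneqq\Gamma_0+\sum_{j=1}^{d-1}(\Gamma_j+\Gamma_j^\top),\qquad
 \zeta_1\coloneqq\Var(\E[Y_0\mid X_1]).
\]
Under regularity conditions that cover Student laws with $\nu>2$, \citet{GS26} show that the sample median, the averaged sliding-window estimator and the averaged disjoint-block estimator have respective limiting covariances
\[
 V_{\mathrm{offline}}=d^2H^{-1}\zeta_1H^{-1}\ \preceq\
 V_{\mathrm{SW}}=H^{-1}\Sigma H^{-1}\ \preceq\
 V_{\mathrm{ASGD}}=dH^{-1}\Gamma_0H^{-1}.
\]

\begin{proposition}\label{prop:gap}
If Assumption~\ref{ass:mixture} also holds, then $V_{\mathrm{SW}}\succeq(\sigma_2/\sigma_1^2)^{d-1}\,V_{\mathrm{offline}}$.
\end{proposition}

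The ratio $\sigma_2/\sigma_1^2$ exceeds one unless the law is Gaussian. For $\nu=3$ it equals $\pi/2$, and the loss is larger than $10^9$ in dimension $50$. The reason is that rare tuples carry most of the volume. Windows chosen without regard to volume seldom contain them.

\section*{Conclusion}

The Oja median is hard to compute exactly, but it can be approximated in polynomial time in every dimension. For Gaussian scale mixtures, the approximation loses nothing to first order, and the median attains the optimal rate in growing dimension. We have not tried to reduce the degree of the polynomial in Theorem~\ref{th:algo}, which is large, and we make no claim about practical running times. Sharp rates outside the elliptical model, the regime in which $d/n$ has a positive limit, and deterministic approximation algorithms remain open.

\appendix

\section{Proofs for the volume-weighted estimator}\label{app:algo}

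\subsection{Proof of Proposition~\ref{prop:window}}

\begin{proof}
For $|T|=\ell$, write $v(T,u)\coloneqq\ell!\,g((x_i)_{i\in T};u)$, so that $G_Q(u)=\sum_T\omega_Tv(T,u)$. For an affinely independent $T$, the function $v(T,\cdot)$ is a positive multiple of $\dist(\cdot,L_T)$. The window equals $T$ with probability
\[
 \frac{\omega_T\sum_i\omega_iv(T,x_i)}{(\ell+1)W}.
\]
Multiplying by $\phi_T(u)$ gives $\omega_Tv(T,u)/((\ell+1)W)$, and summing gives the first assertion.

Let $L$ be an affine subspace of dimension $\ell-1$ and let $|S|=\ell+1$. We claim that
\begin{equation}\label{eq:exchange}
 v(S)\dist(u,L)\le2\sum_{i\in S}v(S\setminus\{i\},u)\dist(x_i,L).
\end{equation}
We may assume $v(S)>0$. Let $u'$ be the projection of $u$ on $\aff(x_i:i\in S)$, let $\lambda_i$ be the barycentric coordinates on this space, and let $H_i$ be the height of $x_i$ above the opposite facet. By Pythagoras' theorem,
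\[
 \frac{v(S\setminus\{i\},u)}{v(S)}\ge\max\left(|\lambda_i(u')|,\frac{\norm{u-u'}}{H_i}\right).
\]
Since $\dist(\cdot,L)$ is the norm of an affine map, $\dist(u',L)\le\sum_i|\lambda_i(u')|\dist(x_i,L)$. By counting dimensions, there is an affine function $\psi$ that vanishes on $L$ and whose gradient is a unit vector parallel to $\aff(x_i:i\in S)$. On this space $\psi=\sum_i\psi(x_i)\lambda_i$, and $\norm{\nabla\lambda_i}=1/H_i$. Hence $1\le\sum_i\dist(x_i,L)/H_i$. It follows that
\[
 \dist(u,L)\le\dist(u',L)+\norm{u-u'}
 \le\sum_{i\in S}\left(|\lambda_i(u')|+\frac{\norm{u-u'}}{H_i}\right)\dist(x_i,L),
\]
which proves \eqref{eq:exchange}. Multiplying \eqref{eq:exchange} by $\omega_S$ and summing over $S$ gives
\[
 W\dist(u,L)\le2G_Q(u)\sum_i\omega_i\dist(x_i,L).
\]
The choice $L=L_T$ proves the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{th:algo}}

\begin{proof}
Set $\eta\coloneqq\eps/20$.

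\smallskip\noindent\emph{Compression.}\enspace
We combine row sampling with the merging scheme of \citet{BS80}. Sharper sampling bounds, which we do not need, are given by \citet{CP15}. Consider a measure $\sum_i\omega_i\delta_{x_i}$ with at most $B$ atoms, where $B$ is even. Put $y_i\coloneqq\omega_i(1,x_i)\in\R^{d+1}$ and
\[
 \tau_i\coloneqq y_i^\top\Bigl(\sum_jy_jy_j^\top\Bigr)^+y_i.
\]
Then $\sum_i\tau_i\le d+1$ and $|y_i^\top\theta|\le\sqrt{\tau_i}\sum_j|y_j^\top\theta|$ for every $\theta$. Draw $B/2$ independent indices with probabilities $p_i\propto\sqrt{\tau_i}$, and give each selected atom the weight $2\omega_i/(Bp_i)$. We call this a reduction.

Lemma~\ref{lem:seminorm} applies to the random seminorm $\theta\mapsto|y_i^\top\theta|/p_i$, with $\Theta=\sqrt{B(d+1)}$. Let $\eta'\coloneqq\eta/(2\ell\lceil\log_2n\rceil)$. For a suitable $B=\poly(d,1/\eps,\log(n/\delta))$, a reduction therefore preserves $\int|\psi|$ for all affine $\psi$ up to a factor $1\pm\eta'$, except with probability $\delta/(3n)$. It costs $O(Bd^2)$ operations if $B\ge d$ and the indices are drawn by the alias method.

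Read the data in blocks of $B/2$ points and assign level zero to each complete block. Whenever two stored measures have the same level, replace them by a reduction of their sum, at the next level. There are at most $2n/B$ reductions, and each observation is involved in at most $\log_2n$ of them. The total cost is $O(nd^2)$. Let $Q$ be the sum of the measures stored at the end, including the incomplete block. It has $O(B\log n)$ atoms. By Lemma~\ref{lem:compare}, with probability at least $1-\delta/3$, the function $G_Q$ is everywhere within a factor $1\pm\eta$ of $\ell!\binom n\ell\widehat G_n$. If $Q$ is carried by an affine subspace of dimension $\ell-1$, we return its first atom.

\smallskip\noindent\emph{Windows.}\enspace
The chain of Step~2 is the down--up chain for the weights $\omega_Sv(S)$. Consider the positive semidefinite matrix $L^{(r)}$ with entries $\omega_i\omega_j(r^2+x_i^\top x_j)$. The Cauchy--Binet formula gives
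\[
 r^{-1}\det(L^{(r)}_S)^{1/2}\xrightarrow[r\to\infty]{}\omega_Sv(S).
\]
Log-concavity is preserved under pointwise limits, so both parts of Proposition~\ref{prop:mixing} apply. Except with probability $\delta/3$, the windows $T_1,\ldots,T_M$ can therefore be coupled to coincide with independent volume-weighted windows.

Each $\phi_T(u)$ has the form $\norm{A_Tu-b_T}$. It is the value at $(1,u)$ of the seminorm $(r,y)\mapsto\norm{A_Ty-rb_T}$ on $\R^{d+1}$. The inequality of Proposition~\ref{prop:window} extends to these seminorms by homogeneity and continuity. Lemma~\ref{lem:seminorm}, with $\Theta=2(\ell+1)$, shows that with a further failure probability of at most $\delta/3$,
\begin{equation}\label{eq:uniform}
 (1-\eta)\frac{G_Q}{(\ell+1)W}\le f\le(1+\eta)\frac{G_Q}{(\ell+1)W}.
\end{equation}

\smallskip\noindent\emph{Minimization.}\enspace
Put $f_2\coloneqq(M^{-1}\sum_j\phi_{T_j}^2)^{1/2}$ and $\Omega\coloneqq M^{-1}\sum_jA_{T_j}^\top A_{T_j}$. The function $G_Q$ is unbounded on every line, because no direction is parallel to all the facets of a nondegenerate simplex. So $\Omega$ is invertible under \eqref{eq:uniform}. If it is singular, we return the first atom of $Q$.

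Compute the minimizer $u_0$ of the quadratic function $f_2^2$, and write $\norm y_\Omega^2\coloneqq y^\top\Omega y$. Then $f_2(u)^2=f_2(u_0)^2+\norm{u-u_0}_\Omega^2$, and $f$ is $1$-Lipschitz for $\norm\cdot_\Omega$. With $\lambda\coloneqq4(\ell+1)$, Proposition~\ref{prop:window} and \eqref{eq:uniform} give $\phi_{T_j}\le\lambda f$, hence $f\le f_2\le\sqrt\lambda f$. If $u^*$ minimizes $f$ and $f^*\coloneqq f(u^*)$, it follows that
\[
 \norm{u^*-u_0}_\Omega\le\sqrt\lambda f^*,\qquad f^*\le f_2(u_0)\le\sqrt\lambda f^*.
\]
Run the recursion
\[
 u_{j+1}\coloneqq u_j-\gamma\,\Omega^{-1}\nabla f(u_j),\qquad\gamma\coloneqq\eta f_2(u_0)/\sqrt\lambda,
\]
using the subgradient zero for each term that vanishes. Let $\widetilde\mu_n$ be the average of the first $J\coloneqq\lceil\lambda^{3/2}\eta^{-2}\rceil$ iterates. Summing the inequalities
\[
 \norm{u_{j+1}-u^*}_\Omega^2\le\norm{u_j-u^*}_\Omega^2-2\gamma(f(u_j)-f^*)+\gamma^2
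\]
gives $f(\widetilde\mu_n)-f^*\le\lambda f^{*2}/(2\gamma J)+\gamma/2\le\eta f^*$.

The three steps together lose a factor at most $(1+\eta)^3(1-\eta)^{-2}\le1+\eps$. Steps 2 and 3 have polynomial cost in $d$, $M$ and the number of atoms of $Q$. Finally, for $\ell=d$, an invertible affine transformation of the data and of $u$ leaves the $\tau_i$, the transition probabilities and the values $\phi_T(u)$ unchanged. The point $u_0$ and the preconditioned recursion are then equivariant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}

\begin{proof}
Affine functions with $\E|\psi(X_1)|\le1$ lie in a ball of radius $C_P$ in a subspace of $L^2(P)$ of dimension at most $d+1$. The symmetrization and contraction inequalities \citep[Lemma~6.3 and Theorem~4.12]{LT91} give
\[
 \E\sup_{\E|\psi(X_1)|\le1}\Bigl|\frac1n\sum_i|\psi(X_i)|-\E|\psi(X_1)|\Bigr|\le4C_P\sqrt{\frac{d+1}n}.
\]
By Markov's inequality, the supremum is at most $\eps/(10\ell)$ with probability at least $1-\delta$. Lemma~\ref{lem:compare}, applied to $P$ and the empirical measure, gives the result.
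\end{proof}

\section{Proof of Theorem~\ref{th:hard}}

\begin{proof}
For a list $\mathcal X=(x_i)$ that affinely spans $\R^p$, put $y_i\coloneqq(1,x_i)$ and
\[
 W(\mathcal X)\coloneqq\sum_{|S|=p+1}|\det(y_S)|,\qquad
 \Psi_{\mathcal X}(y)\coloneqq\sum_{|T|=p}|\det(y_T,y)|,\qquad
 r(\mathcal X)\coloneqq\frac{W(\mathcal X)}{\min_u\Psi_{\mathcal X}(1,u)}.
\]
The function $\Psi_{\mathcal X}(1,\cdot)$ is proportional to the Oja objective. Appending a point $u$ to the list increases $W$ by $\Psi_{\mathcal X}(1,u)$.

\smallskip\noindent\emph{Comparison of two lists.}\enspace
Given $\mathcal X$ in $\R^p$ and $\mathcal Y$ in $\R$, form the data set in $\R^{p+2}$ consisting of the points $(x,0,0)$, $x\in\mathcal X$, and $(0,y,1)$, $y\in\mathcal Y$. The map $(s,\xi,\eta,t)\mapsto(s-t,\xi,t,\eta)$ has determinant $\pm1$ and makes all the determinants block diagonal. The Oja objective at $(\xi,\eta,t)$ is therefore proportional to
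\[
 \frac{\Psi_{\mathcal X}(1-t,\xi)}{W(\mathcal X)}+\frac{\Psi_{\mathcal Y}(t,\eta)}{W(\mathcal Y)}.
\]
By homogeneity, its minimum for fixed $t$ is $|1-t|/r(\mathcal X)+|t|/r(\mathcal Y)$. All Oja medians thus have $t=0$ if $r(\mathcal X)>r(\mathcal Y)$, and $t=1$ if $r(\mathcal X)<r(\mathcal Y)$. A solution of problem~(i) certifies one of the inequalities $r(\mathcal Y)\le r(\mathcal X)$ and $r(\mathcal X)\le r(\mathcal Y)$. Similarly, an $\eps$-minimizer with $t\le1/2$ certifies $r(\mathcal Y)\le(1+2\eps)r(\mathcal X)$, and one with $t\ge1/2$ certifies the same inequality with the lists exchanged.

\smallskip\noindent\emph{Fixing the median.}\enspace
Let $\mathcal X_0$ be a spanning list of $N$ points, and let $\mathcal X$ be obtained by appending $M\ge N$ copies of a point $u$. Translate so that $u=0$, and put $\Phi(z)\coloneqq\sum_{|R|=p-1}|\det(x_R,z)|$, where $R$ ranges over subsets of $\mathcal X_0$. By multilinearity,
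\[
 \Psi_{\mathcal X}(1,z)=\Psi_{\mathcal X_0}(1,z)+M\Phi(z)\ge\Psi_{\mathcal X_0}(1,0)+(M-N)\Phi(z).
\]
Hence $u$ is a median of $\mathcal X$, and
\begin{equation}\label{eq:pin}
 r(\mathcal X)=M+\frac{W(\mathcal X_0)}{\Psi_{\mathcal X_0}(1,u)}.
\end{equation}
Expanding determinants along the row of ones shows that the last ratio lies in $(0,N]$. For the list $(1,\sigma)$ in $\R$, with $0\le\sigma<1$, and for $u=0$, formula \eqref{eq:pin} gives $M+(1-\sigma)/(1+\sigma)$. So every rational number in $(N,2N]$ equals $r(\mathcal Y)$ for an explicit list $\mathcal Y$ of at most $2N+2$ points.

\smallskip\noindent\emph{Reduction.}\enspace
Take $\mathcal X_0$ and $u$ with integer coordinates, and $M=N$. With an oracle for either problem, bisection determines polynomially many bits of \eqref{eq:pin} in polynomial time. The ratio $W(\mathcal X_0)/\Psi_{\mathcal X_0}(1,u)$ is a quotient of integers of polynomial length, so it is recovered exactly by continued fractions. We thus know the factor by which $W$ is multiplied when a point is appended. Starting from an affinely independent sublist, we obtain $W(\mathcal X_0)$, and then
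\[
 \Psi_{\mathcal X_0}(1,0)=\sum_{|T|=p}|\det(x_T)|.
\]
This is the volume of the zonotope $\sum_i[0,x_i]$. Every full-dimensional zonotope with integer generators arises in this way, after adding the origin to the list. Computing its volume is \#P-hard \citep{DGH98}.
\end{proof}

\section{Proofs for the high-dimensional results}\label{app:main}

We first prove Theorem~\ref{th:main}. Replacing the data and the estimator by their images under $x\mapsto A^{-1}(x-\mu^*)$, we may take $\mu^*=0$ and $A=I_d$. Set
\[
 t\coloneqq\sqrt{d/n},\qquad b_i\coloneqq1/s_i,\qquad h\coloneqq\beta/\sigma_1.
\]
Assumption~\ref{ass:growth} implies $t\to0$. We condition on the $s_i$. By the subsequence criterion and dominated convergence, it suffices to treat deterministic scales such that $\frac dn\max_is_i\to0$ and such that the empirical means of $s^{\pm1}$, $s^{\pm2}$ and $s\min(s^{-2},l)$, $l\in\mathbb N$, converge to their expectations. Inequalities are understood for all sufficiently large $n$, and $C$ may depend on the law of $s_1$.

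\subsection{A weighted form of the objective function}

Let $q$ be the probability on ordered $d$-tuples $T$ of distinct indices given by $q(T)\propto\prod_{i\in T}s_i$. For an ordered tuple $R$ of length $j\le d$, we always write $k\coloneqq d-j$. Let $q(R)$ be the probability that $T$ begins with $R$, and let $q(\cdot\mid R)$ be the conditional law of the following entries. With $B$ ranging over ordered $(k-1)$-tuples disjoint from $R$, and $s_B\coloneqq\prod_{l\in B}s_l$, we have for $i\notin R$
\begin{equation}\label{eq:qbound}
 q(i\mid R)=\frac{s_i\sum_{B\not\ni i}s_B}{\sum_Bs_B\sum_{l\notin R\cup B}s_l}
 \le\bar p_i\coloneqq\frac{s_i}{\sum_ls_l-d\max_ls_l}.
\end{equation}
Put $p_*\coloneqq\max_i\bar p_i$. The conditions on the scales give
\begin{equation}\label{eq:sums}
\begin{gathered}
 \sum_i\bar p_i\to1,\qquad dp_*\to0,\qquad\sum_i\bar p_ib_i\to\frac1{\sigma_1},\qquad\sum_i\bar p_ib_i^2\to h,\\
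 n\sum_i\bar p_i^2b_i^2\to\frac1{\sigma_1^2},\qquad\sum_i\bar p_i^2(1+b_i^4)\le\frac Cn.
\end{gathered}
\end{equation}

Let $a_R$ be the volume of the parallelepiped spanned by $Z_R\coloneqq(Z_i)_{i\in R}$. Let $E_R$ be the orthogonal complement of these vectors, and $\Pi_R$ the orthogonal projection on $E_R$. Let $w_R$ be the vector in their span such that $w_R^\top Z_i=b_i$ for $i\in R$. We set
\[
 \Lambda_R\coloneqq\sum_{i\in R}b_i^2,\qquad\pi(R)\coloneqq q(R)\frac{a_R}{\E a_R},
\]
with $\pi(\varnothing)=1$ and $w_\varnothing=0$. The matrix determinant lemma shows that $\widehat G_n$ is a positive multiple of
\begin{equation}\label{eq:F}
 F(u)\coloneqq\sum_{|T|=d}\pi(T)|1-w_T^\top u|=F(0)-U^\top u+D(u),
\end{equation}
where $\E F(0)=1$ and
\[
 U\coloneqq\sum_T\pi(T)w_T,\qquad D(u)\coloneqq2\sum_T\pi(T)(w_T^\top u-1)_+.
\]

For $0\le j\le d$, the formula
\[
 \E_j[Y]\coloneqq\E\sum_{|R|=j}\pi(R)\,Y(Z_1,\ldots,Z_n,R)
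\]
defines a probability $\Prob_j$ for the data together with a tuple. Under $\Prob_j$, the tuple $R$ has law $q$, the law of $Z_R$ is biased by $a_R$, and the other $Z_i$ are independent standard Gaussian vectors. By Lemma~\ref{lem:gauss}(ii), given $R$,
\begin{equation}\label{eq:wlaw}
 \norm{w_R}^2\overset{\mathcal L}=\Lambda_R/\chi_{k+2}^2,
 \qquad\text{so that}\qquad
 \E_j\norm{w_R}^2\le Cd/k\quad(k\ge1).
\end{equation}
For $i\notin R$, put
\[
 z_i\coloneqq\Pi_RZ_i,\qquad\xi_i\coloneqq b_i-w_R^\top Z_i,\qquad p_i\coloneqq q(i\mid R),\qquad\rho_i\coloneqq p_i\norm{z_i}/\kappa_k.
\]
Given $(R,Z_R)$, the $z_i$ are standard Gaussian vectors in $E_R$, the $\xi_i$ have law $\mathcal N(b_i,\norm{w_R}^2)$, and all these variables are independent. Appending $i$ to $R$ gives
\begin{equation}\label{eq:step}
 \pi(R,i)=\pi(R)\rho_i,\qquad
 \Pi_{(R,i)}=\Pi_R-\frac{z_iz_i^\top}{\norm{z_i}^2},\qquad
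 w_{(R,i)}=w_R+\frac{\xi_iz_i}{\norm{z_i}^2}.
\end{equation}

\subsection{The linear term}

Write $\bar Z\coloneqq n^{-1}\sum_iZ_i$ and $u_n\coloneqq\bar Z/\beta$.

\begin{lemma}\label{lem:linear}
We have $\E\norm{U-hu_n}^2=o(t^2)$.
\end{lemma}

\begin{proof}
Let $T,T'$ be independent with law $q$, and let $I$ be the set of their common indices. Given $Z_I$, the remaining vectors of the two tuples are independent. Lemma~\ref{lem:gauss}(iii), followed by (i) and (ii), gives
\[
 \E\norm U^2=\E_{q\otimes q}\left[\frac{\E[a_I^2\norm{w_I}^2]}{(\E a_I)^2}\right]
 \le\E_{q\otimes q}\left[\frac{(d+1)\Lambda_I}{(d+1-|I|)^2}\right].
\]
By \eqref{eq:qbound}, a set $I_0$ is contained in $I$ with probability at most $\prod_{i\in I_0}(d\bar p_i)^2$. For every integer $r\ge0$, it follows from \eqref{eq:sums} that
\[
 \E_{q\otimes q}\bigl[\Lambda_I\ind_{\{|I|>r\}}\bigr]
 \le\Bigl(d^2\sum_i\bar p_i^2b_i^2\Bigr)\frac{(Cd^2/n)^r}{r!},
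\]
and the first factor is equivalent to $dt^2/\sigma_1^2$. Fix $0<\gamma<1$. For $r=\lceil\gamma d\rceil$, the second factor is at most $(Cet^2/\gamma)^r\le2^{-\gamma d}$. We use this bound on $\{|I|>\lceil\gamma d\rceil\}$, and the bound with $r=0$ on the complement. Letting $\gamma$ tend to zero after $n\to\infty$, we obtain
\[
 \E\norm U^2\le(1+o(1))\,t^2/\sigma_1^2.
\]

Next, $w_T^\top Z_i=b_i$ for $i\in T$, while $Z_i$ is centred and independent of $Z_T$ for $i\notin T$. Hence $\E[U^\top\bar Z]=t^2\sum_iq(i)b_i$. By \eqref{eq:qbound}, \eqref{eq:sums} and the Cauchy--Schwarz inequality,
\[
 0\le\sum_i(\bar p_i-q(i))b_i\le\Bigl(\sum_i\bar p_i-1\Bigr)^{1/2}\Bigl(\sum_i\bar p_ib_i^2\Bigr)^{1/2}\to0.
\]
Thus $\E[U^\top\bar Z]=(1+o(1))t^2/\sigma_1$. Since $hu_n=\bar Z/\sigma_1$ and $\E\norm{\bar Z}^2=t^2$, expanding the square proves the lemma.
\end{proof}

\subsection{Uniform curvature}

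This subsection proves the following bound, which is the main step.

\begin{proposition}\label{prop:curv}
For every fixed $L\ge1$,
\[
 \sup_{\norm u\le Lt}\Bigl(\frac h2\norm u^2-D(u)\Bigr)_+=o_\Prob(t^2).
\]
\end{proposition}

Fix an integer $K\ge3$ and put $J\coloneqq d-K$. We treat the first $J$ vertices of a tuple one at a time and the last $K$ vertices together. For $|R|<J$, define, with sums over $i\notin R$,
\begin{gather*}
 \mathcal M_R\coloneqq\sum_i\rho_i,\qquad
 \mathcal A_R\coloneqq\sum_i\rho_i\frac{z_iz_i^\top}{\norm{z_i}^2},\qquad
 \mathcal C_R\coloneqq\sup_{v\in E_R,\ \norm v=1}\sum_i\rho_i\frac{(z_i^\top v)^4}{\norm{z_i}^4},\\
 \mathcal V_R\coloneqq\sum_i\rho_i\frac{\xi_iz_i}{\norm{z_i}^2},\qquad
 \mathcal B_R\coloneqq\sum_i\rho_i\frac{\xi_i^2z_iz_i^\top}{\norm{z_i}^4}.
\end{gather*}
We collect all the errors in
\begin{gather*}
 \mathcal E(R)\coloneqq|\mathcal M_R-1|+\norm{\mathcal A_R-\Pi_R/k}_\op+\mathcal C_R+\sqrt{\frac kn}\,\norm{\mathcal V_R}+\frac kn\norm{\mathcal B_R}_\op,\\
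 \mathcal S\coloneqq\sum_{j<J}\sum_{|R|=j}\pi(R)\mathcal E(R).
\end{gather*}

\begin{lemma}\label{lem:error}
We have $\E\mathcal S\le C/K+o(1)$, where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
We show that, for $j<J$,
\begin{equation}\label{eq:onestep}
 \E_j\mathcal E(R)\le C\bigl(k^{-2}+(nk)^{-1/2}+p_*\bigr).
\end{equation}
The sum of these bounds over $K<k\le d$ is at most $C(1/K+t+dp_*)$, as required.

Condition on $(R,Z_R)$. Since $\Var(\chi_k)\le1$ and $\kappa_k^2\ge k/2$, the variable $\mathcal M_R$ has mean one and variance at most $C/(nk)$.

Fix a unit vector $v\in E_R$, and set
\[
 Y_i\coloneqq\frac{(z_i^\top v)^2}{\kappa_k\norm{z_i}},\qquad
 Y_i'\coloneqq\frac{(z_i^\top v)^4}{\kappa_k\norm{z_i}^3}.
\]
Their means are $1/k$ and $3/(k(k+2))$, and
\[
 0\le Y_i'\le Y_i\le C\left(\frac{(z_i^\top v)^2}{\norm{z_i}^2}+\frac{(z_i^\top v)^2}k\right).
\]
Both variables therefore have subexponential norm at most $C/k$ \citep[Theorem~3.4.6]{Ver18}. By Bernstein's inequality \citep[Theorem~2.8.2]{Ver18}, each of $\sum_ip_iY_i$ and $\sum_ip_iY_i'$ deviates from its mean by more than $Ck^{-1}(\sqrt{x/n}+xp_*)$ with probability at most $2e^{-x}$. Take a $1/4$-net of the unit sphere of $E_R$ with at most $9^k$ points. By a union bound and integration, the expected maximal deviation over the net is at most $C((nk)^{-1/2}+p_*)$. The supremum over the sphere of the absolute value of a quadratic form, or of the fourth power of a seminorm, is at most a constant times its maximum over the net. This bounds the terms involving $\mathcal A_R$ and $\mathcal C_R$.

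The terms of $\mathcal V_R$ are independent and centred. By \eqref{eq:sums}, the conditional second moment of $\norm{\mathcal V_R}$ is
\[
 \kappa_k^{-2}\sum_ip_i^2(b_i^2+\norm{w_R}^2)\le\frac{C(1+\norm{w_R}^2)}{nk}.
\]
With \eqref{eq:wlaw}, this gives $\sqrt{k/n}\,\E_j\norm{\mathcal V_R}\le Ct(nk)^{-1/2}$.

Finally, $\E\chi_k^{-2}=1/(k-2)$. The conditional mean of $\mathcal B_R$ is thus a multiple of $\Pi_R$ with norm at most $C(1+\norm{w_R}^2)k^{-2}$. The conditional mean square of the Frobenius norm of its deviation from this mean is at most
\[
 \frac C{k^2}\sum_ip_i^2(b_i^4+\norm{w_R}^4)\le\frac{C(1+\norm{w_R}^2)^2}{nk^2}.
\]
By \eqref{eq:wlaw}, $\frac kn\E_j\norm{\mathcal B_R}_\op\le Ct^2(k^{-2}+k^{-1}n^{-1/2})$. This proves \eqref{eq:onestep}.
\end{proof}

The next lemma holds for fixed data. It turns a bound on the single random variable $\mathcal S$ into a statement about all directions.

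\begin{lemma}\label{lem:path}
Let $0<\gamma\le1/20$ and $K\ge1/\gamma$, and suppose that $\mathcal S\le\gamma^4$. For a unit vector $e\in\R^d$, let $\mathcal G_e$ be the set of tuples $R$ of length $J$ such that
\[
 \norm{\Pi_Re}^2\ge(1-3\gamma)K/d\qquad\text{and}\qquad t|w_R^\top e|\le2\gamma.
\]
Then $\sum_{R\in\mathcal G_e}\pi(R)\ge1-11\gamma$ for every $e$.
\end{lemma}

\begin{proof}
Consider the Markov chain $R_0=\varnothing,R_1,\ldots,R_J$ that appends $i$ to $R$ with probability $\rho_i/\mathcal M_R$. Denote its law by $\widetilde\Prob$ and its filtration by $(\F_j)$. Put $\mathcal E_j\coloneqq\mathcal E(R_j)$. Let $\tau$ be the first $j<J$ such that $\mathcal E_0+\cdots+\mathcal E_j>\gamma^3$, with $\tau=J$ if there is none.

\smallskip\noindent\emph{Comparison with $\pi$.}\enspace
By \eqref{eq:step}, the weight $\pi(R_j)$ is the probability of the path to $R_j$ multiplied by $\prod_{l<j}\mathcal M_{R_l}$. On $\{\tau\ge j\}$ this product is at least $1-\gamma^3$. Hence
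\begin{equation}\label{eq:dominate}
 \pi(R)\ge(1-\gamma^3)\,\widetilde\Prob[R_j=R,\ \tau\ge j].
\end{equation}
Markov's inequality gives
\[
 \widetilde\Prob[\tau<J]\le\gamma^{-3}\,\widetilde\E\sum_{j<J}\mathcal E_j\ind_{\{\tau\ge j\}}\le2\gamma^{-3}\mathcal S\le2\gamma.
\]

\smallskip\noindent\emph{Contraction of $e$.}\enspace
Put $v_j\coloneqq\Pi_{R_j}e$. Let $\alpha_j$ be the squared cosine of the angle between $v_j$ and the vector $z_i$ selected at the next step. If $v_j=0$, use instead an $\F_j$-measurable unit vector of $E_{R_j}$. Then $\norm{v_{j+1}}^2=(1-\alpha_j)\norm{v_j}^2$. On the $\F_j$-measurable event $\{j<\tau\}$, we have $\mathcal M_{R_j}\ge1/2$, so
\[
 \bigl|\widetilde\E[\alpha_j\mid\F_j]-1/k\bigr|\le2\mathcal E_j,\qquad
 \widetilde\E[\alpha_j^2\mid\F_j]\le2\mathcal E_j.
\]
In particular, $\widetilde\E\sum_{j<\tau}\alpha_j^2\le2\gamma^3$. By the inequalities of Markov and Doob, outside an event of probability $4\gamma$,
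\[
 \sum_{j<\tau}\alpha_j^2\le\gamma^2
 \qquad\text{and}\qquad
 \max_{j\le\tau}\Bigl|\sum_{l<j}\bigl(\alpha_l-\widetilde\E[\alpha_l\mid\F_l]\bigr)\Bigr|\le\gamma.
\]
We have $|\log(1-\alpha)+\alpha|\le\alpha^2$ for $0\le\alpha\le1/2$, and $|\sum_{m=k+1}^d1/m-\log(d/k)|\le1/K\le\gamma$. Outside the same event, it follows that
\begin{equation}\label{eq:contract}
 \bigl|\log(d\norm{v_j}^2/k)\bigr|\le3\gamma\qquad\text{for all }j\le\tau.
\end{equation}

\smallskip\noindent\emph{Control of $w_R^\top e$.}\enspace
Let $\tau'$ be the minimum of $\tau$ and the first $j$ such that $\norm{v_j}^2>2k/d$. Under \eqref{eq:contract}, $\tau'=\tau$. By \eqref{eq:step},
\[
 \delta_j\coloneqq t(w_{R_{j+1}}-w_{R_j})^\top e=t\,\xi_i\,z_i^\top v_j/\norm{z_i}^2,
\]
where $i$ is the selected index. On $\{j<\tau'\}$,
\[
 \bigl|\widetilde\E[\delta_j\mid\F_j]\bigr|\le2t\norm{\mathcal V_{R_j}}\norm{v_j}\le3\mathcal E_j,\qquad
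 \widetilde\E[\delta_j^2\mid\F_j]\le2t^2\norm{\mathcal B_{R_j}}_\op\norm{v_j}^2\le4\mathcal E_j.
\]
Chebyshev's inequality for the martingale part gives $|\sum_{j<\tau'}\delta_j|\le\gamma+3\gamma^3\le2\gamma$ outside an event of probability $4\gamma$. Altogether, $\widetilde\Prob[R_J\in\mathcal G_e,\ \tau=J]\ge1-10\gamma$, and \eqref{eq:dominate} completes the proof.
\end{proof}

We turn to the last $K$ vertices. Let $|R|=J$, and let $B$ be an ordered $K$-tuple disjoint from $R$. Then $w_{(R,B)}=w_R+w'_B$, where $w'_B\in E_R$ solves $z_i^\top w'_B=\xi_i$ for $i\in B$. For $y\in E_R$, define
\[
 \Delta_R(y)\coloneqq2\sum_Bq(B\mid R)\frac{|\det z_B|}{c_K}\left(\frac{y^\top w'_B}{\norm{w_R}}-1\right)_+,
\]
where the determinant is taken in $E_R$. This function is convex, vanishes at zero and is nondecreasing along rays. If $\lambda\coloneqq1-w_R^\top u>0$, the tuples beginning with $R$ contribute
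\begin{equation}\label{eq:contribution}
 \pi(R)\,\lambda\,\Delta_R\bigl(\norm{w_R}\Pi_Ru/\lambda\bigr)
\end{equation}
to $D(u)$. The contribution of every $R$ is nonnegative.

\begin{lemma}\label{lem:last}
Fix $K$ and $L'>0$. In $\Prob_J$-probability, $(h-\Lambda_R/d)_+\to0$ and
\[
 t^{-2}\sup_{y\in E_R,\ \norm y\le L't}\bigl|\Delta_R(y)-\norm y^2/2\bigr|\to0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:qbound}, $\sum_i|q(i\mid R')-\bar p_i|=\sum_i\bar p_i-1\to0$ for every prefix $R'$. At each draw, the conditional mean of $\min(b_i^2,l)$ therefore converges, uniformly in the past, to $\E[s_1\min(s_1^{-2},l)]/\sigma_1$. This quantity increases to $h$ with $l$. The law of large numbers for bounded martingale differences proves the first assertion. By \eqref{eq:wlaw}, it follows that $\norm{w_R}\to\infty$ in $\Prob_J$-probability.

Condition on $(R,Z_R)$, identify $E_R$ with $\R^K$ by a measurable choice of orthonormal basis, and fix $y\in\R^K$. Write $\Delta_R(ty)=\sum_Bq(B\mid R)\psi_B$. We apply Lemma~\ref{lem:gauss}(ii) in dimension $K$, conditionally on $\xi_B\coloneqq(\xi_i)_{i\in B}$. With $\Upsilon$ as in part~(iv) of that lemma,
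\[
 \E\psi_B=\E\,\Upsilon\bigl(t\norm y\,\theta_1\norm{\xi_B}/\norm{w_R}\bigr),
\]
where $\theta_1$ is a coordinate of an independent uniform unit vector in $\R^K$. The vector $\xi_B/\norm{w_R}$ is a standard Gaussian vector shifted by $(b_i)_{i\in B}/\norm{w_R}$, and $\sum_Bq(B\mid R)\Lambda_B\le CK$. When $B$ is drawn from $q(\cdot\mid R)$, this shift therefore tends to zero in $L^2$ as $\norm{w_R}\to\infty$, uniformly in $R$. Since $\E[(\theta_1)_+^2]=1/(2K)$, Lemma~\ref{lem:gauss}(iv) and uniform integrability show that the conditional mean of $t^{-2}\Delta_R(ty)$ tends to $\norm y^2/2$ in $\Prob_J$-probability.

By Cramer's rule, $\E\psi_B^2\le C_Kt^2\norm y^2(1+\Lambda_B)$ if $\norm{w_R}\ge1$. The nonnegative variables $\psi_B$ and $\psi_{B'}$ are conditionally independent when $B\cap B'=\varnothing$, and $2\psi_B\psi_{B'}\le\psi_B^2+\psi_{B'}^2$ otherwise. By \eqref{eq:qbound} and \eqref{eq:sums}, the conditional variance of $\Delta_R(ty)$ is at most
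\[
 C_Kt^2\norm y^2\sum_B\Bigl(\prod_{i\in B}\bar p_i\Bigr)\Bigl(\sum_{i\in B}\bar p_i\Bigr)(1+\Lambda_B)
 \le\frac{C_Kt^2\norm y^2}n.
\]
This is $o(t^4)$ because $d\to\infty$. Hence $t^{-2}\Delta_R(ty)\to\norm y^2/2$ in $\Prob_J$-probability for each $y$. For random convex functions on the fixed space $\R^K$, pointwise convergence in probability is uniform on compact sets \citep[Theorem~II.1]{AG82}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
Fix a small $\gamma>0$. Call a tuple $R$ of length $J$ regular if $\norm{w_R}^2\ge(1-\gamma)hd/K$ and
\[
 \Delta_R(y)\ge\norm y^2/2-\gamma t^2\qquad\text{for all }y\in E_R\text{ with }\norm y\le L\sqrt h\,t.
\]
Since $\chi_{K+2}^2/K\to1$ in probability as $K\to\infty$, Lemmas~\ref{lem:error} and~\ref{lem:last} and \eqref{eq:wlaw} allow us to choose $K\ge1/\gamma$ such that, for large $n$,
\[
 \E\mathcal S\le\gamma^5\qquad\text{and}\qquad\Prob_J[R\text{ is not regular}]\le\gamma^2.
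\]
By Markov's inequality, with probability at least $1-2\gamma$, we have $\mathcal S\le\gamma^4$ and the irregular tuples have total weight at most $\gamma$.

On this event, let $0<\norm u\le Lt$ and $e\coloneqq u/\norm u$. By Lemma~\ref{lem:path}, the regular tuples in $\mathcal G_e$ have total weight at least $1-12\gamma$. For each of them, $|\lambda-1|\le2L\gamma$, and the argument of $\Delta_R$ in \eqref{eq:contribution} has squared norm at least $(1-C_L\gamma)h\norm u^2$. By monotonicity along rays, we may shrink the argument to exactly this squared norm and then use regularity. Summing \eqref{eq:contribution} gives
\[
 D(u)\ge\frac h2\norm u^2-C_L\gamma t^2,
\]
where $C_L$ depends only on $L$ and $h$. Since $\gamma$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
Since $d\to\infty$, we have $\norm{u_n}^2=(1+o_\Prob(1))t^2/\beta^2$.

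\smallskip\noindent\emph{The value of $D$ at $u_n$.}\enspace
Under $\Prob_d$, given $T$, Lemma~\ref{lem:gauss}(ii) yields
\[
 w_T^\top u_n-1\overset{\mathcal L}=\frac{\sqrt{(n-d)\Lambda_T}}{n\beta}\frac N{\chi_2}-\lambda_T,
 \qquad\lambda_T\coloneqq1-\frac1{n\beta}\sum_{i\in T}b_i,
\]
where $N$ is an independent standard Gaussian variable. As $\sum_{i\in T}b_i\le(d\sum_{i\le n}b_i^2)^{1/2}=o(n)$, we have $\lambda_T\to1$ uniformly in $T$. By Lemma~\ref{lem:gauss}(iv), \eqref{eq:qbound} and \eqref{eq:sums},
\[
 \E D(u_n)\le\sum_Tq(T)\frac{\Lambda_T}{2n\beta^2\lambda_T}\le(1+o(1))\frac{ht^2}{2\beta^2}.
\]
Proposition~\ref{prop:curv} gives the matching lower bound in probability. If $Y_n\ge0$, $Y_n\ge1-o_\Prob(1)$ and $\limsup\E Y_n\le1$, then $Y_n\to1$ in probability. Hence
\[
 D(u_n)=\frac h2\norm{u_n}^2+o_\Prob(t^2).
\]

\smallskip\noindent\emph{Localization.}\enspace
Take $L\coloneqq2+1/\beta$. We insert the last display, Lemma~\ref{lem:linear} and Proposition~\ref{prop:curv} in \eqref{eq:F}. Uniformly for $\norm u\le Lt$, this gives
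\[
 F(u)-F(u_n)\ge\frac h2\norm{u-u_n}^2-o_\Prob(t^2).
\]
Fix $0<\eta<1$. With probability tending to one, $F(u)\ge F(u_n)+h\eta^2t^2/4$ on the sphere $\norm{u-u_n}=\eta t$. By convexity, the same inequality then holds outside this sphere. On the other hand, every $\eps_n$-minimizer $u$ satisfies
\[
 F(u)\le F(u_n)+\eps_nF(0),
\]
and $\eps_nF(0)=o_\Prob(t^2)$. With probability tending to one, all $\eps_n$-minimizers are therefore within $\eta t$ of $u_n$. This proves \eqref{eq:bahadur} and the limit of the squared norm.

\smallskip\noindent\emph{Limit distribution.}\enspace
If $\widehat\mu_n$ is equivariant, then $A^{-1}(\widehat\mu_n-\mu^*)$ is spherically symmetric. Its norm is $(1+o_\Prob(1))t/\beta$. For a uniform unit vector $\theta$ in $\R^d$, the variable $\sqrt d\,\theta_1$ converges in law to $\mathcal N(0,1)$. This gives \eqref{eq:clt}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

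\begin{proof}
Here $d$ is fixed and the scales are random again. An affine change of variables acts on $\Sigma$, $\Gamma_0$ and $\zeta_1$ by the same congruence, so we take $\mu^*=0$ and $A=I_d$. With $T=(1,\ldots,d)$, we have $Y_0=-s_1\cdots s_d\,a_Tw_T/d!$. Lemma~\ref{lem:gauss} and $\E\chi_3^{-2}=1$ give
\[
 \Gamma_0=\frac{\sigma_2^{d-1}}{d!}I_d,\qquad
 \E[Y_0\mid X_1]=-\frac{\sigma_1^{d-1}c_{d-1}}{d!}\frac{Z_1}{\norm{Z_1}}.
\]
Since $c_{d-1}^2\le(d-1)!$, we obtain $d^2\zeta_1\preceq\sigma_1^{2(d-1)}I_d/d!$. By the symmetry of the kernel, each $\Gamma_j$ is the covariance matrix of $\E[Y_0\mid X_{j+1},\ldots,X_d]$, and hence is positive semidefinite. Thus
\[
 \Sigma\succeq\Gamma_0\succeq(\sigma_2/\sigma_1^2)^{d-1}d^2\zeta_1.
\]
Multiplying by $H^{-1}$ on both sides proves the proposition.
\end{proof}

\section{Geometric and probabilistic estimates}

Given a probability $p$ on the $k$-subsets of $\{1,\ldots,N\}$, the down--up chain deletes a uniformly chosen element of the current set. It then moves to a $k$-set containing the remaining elements, with probability proportional to $p$.

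\begin{proposition}\label{prop:mixing}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{\citep[Corollary~1.8]{ALOV}} For every positive semidefinite matrix $L$, the polynomial $\sum_{|S|=k}\det(L_S)^{1/2}\prod_{i\in S}z_i$ is log-concave on the positive orthant.
\item \textup{\citep[main theorem]{ALOVV}} If $\sum_Sp(S)\prod_{i\in S}z_i$ is log-concave on the positive orthant, then the down--up chain, started anywhere in the support of $p$, is within total variation distance $\eta$ of $p$ after $O(k\log(k/\eta))$ transitions.
\end{enumerate}
\end{proposition}

In the cited paper, (i) is stated at $z=(1,\ldots,1)$. The general case follows on replacing $L$ by $\operatorname{diag}(z)L\operatorname{diag}(z)$. The next lemma is a standard sampling argument; see \citet{Sch87}.

\begin{lemma}\label{lem:seminorm}
Let $\varphi_1,\ldots,\varphi_M$ be independent copies of a random seminorm $\varphi$ on $\R^p$ with finite mean $\bar\varphi$, and suppose that $\varphi\le\Theta\bar\varphi$ almost surely. Let $0<\eta,\delta<1$. If $M\ge C\Theta\eta^{-2}(p\log(2/\eta)+\log(2/\delta))$, then with probability at least $1-\delta$,
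\[
 (1-\eta)\bar\varphi\le\frac1M\sum_j\varphi_j\le(1+\eta)\bar\varphi\qquad\text{on }\R^p.
\]
\end{lemma}

\begin{proof}
Passing to the quotient by its kernel, we may assume that $\bar\varphi$ is a norm. Its unit sphere has an $\eta/4$-net with at most $(12/\eta)^p$ points. By Chernoff's inequality and a union bound, with probability at least $1-\delta$ the empirical mean lies in $[1-\eta/4,1+\eta/4]$ on the net. Its maximum $m$ on the sphere then satisfies $m\le1+\eta/4+m\eta/4$, so $m\le1+\eta$. Its minimum is at least $1-\eta/4-m\eta/4\ge1-\eta$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $\int|\psi|\,dQ'\le c\int|\psi|\,dQ$ for every affine function $\psi$, then $G_{Q'}\le c^\ell G_Q$.
\end{lemma}

\begin{proof}
Fix $u$ and all the other vertices but one. As a function of the remaining vertex $x$, the volume has the form $\norm{Bx-b}$. This equals $\sqrt{\pi/2}\,\E|Z^\top(Bx-b)|$ for a standard Gaussian vector $Z$, which is a mixture of absolute values of affine functions. We may therefore replace $Q'$ by $Q$ in one variable at a time, losing a factor $c$ each time.
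\end{proof}

\begin{lemma}\label{lem:gauss}
Let $Z_1,\ldots,Z_d$ be independent standard Gaussian vectors in $\R^d$, and let $b_1,\ldots,b_d$ be real numbers. For $0\le j\le d$ and $k=d-j$, let $a_j$ be the volume of the parallelepiped spanned by $Z_1,\ldots,Z_j$. Let $w_j$ be the vector in their span with $w_j^\top Z_i=b_i$ for $i\le j$.
\begin{enumerate}[label=(\roman*)]
\item We have $\E a_j=c_d/c_k$, $\E a_j^2=d!/k!$ and $\E a_j^2/(\E a_j)^2\le(d+1)/(k+1)$.
\item Let $p\in\{1,2\}$. Under the law with density $a_j^p/\E a_j^p$, the vector $w_j$ is distributed as $(b_1^2+\cdots+b_j^2)^{1/2}\,\theta/\chi_{k+p+1}$, where $\theta$ is an independent uniform unit vector.
\item We have $\E[a_dw_d\mid Z_1,\ldots,Z_j]=c_ka_jw_j$.
\item The function $\Upsilon(x)\coloneqq2\E(x/\chi_2-1)_+$ satisfies $0\le\Upsilon(x)\le x_+^2$, and $\Upsilon(x)/x^2\to1$ as $x\downarrow0$.
\end{enumerate}
\end{lemma}

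\begin{proof}
By Gram--Schmidt orthogonalization, $a_j$ is a product of independent variables distributed as $\chi_d,\ldots,\chi_{k+1}$. The relations $\kappa_m\kappa_{m+1}=m$ and $\kappa_{m+1}^2\le m+1$ give $m/\kappa_m^2\le(m+1)/m$. This proves (i).

For (ii), an orthogonal transformation of the $j$ vectors among themselves preserves their law and $a_j$. We may therefore assume $b_1=\cdots=b_{j-1}=0$. Then $w_j=b_jz/\norm z^2$, where $z$ is the last Gram--Schmidt vector. Its norm has the law of $\chi_{k+1}$, which becomes that of $\chi_{k+p+1}$ under the biased law. The direction is uniform and independent of the norm by rotation invariance.

For (iii), reflect $Z_{j+1},\ldots,Z_d$ across the span of $Z_1,\ldots,Z_j$. This preserves their conditional law and $a_d$, and it changes the sign of $w_d-w_j$. It remains to use $\E[a_d\mid Z_1,\ldots,Z_j]=c_ka_j$.

Finally, $\chi_2$ has density $re^{-r^2/2}$. Hence $\Upsilon(x)=2\int_0^{x_+}(x-r)e^{-r^2/2}\,dr$, which gives (iv).
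\end{proof}

\end{document}
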